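\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Characterization of Polynomials Whose Powers Are All Made Non-negative by One Multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a real Laurent polynomial in $d$ variables. Call $g\neq0$ a \emph{multiplier} for $f$ if $gf^m$ has non-negative coefficients for every $m\ge0$. We prove that $f$ has a multiplier holomorphic on $(\C^*)^d$ if and only if $|f(z)|\le f(|z|)$ for all $z$. The multiplier can be taken to be a polynomial when $d=1$, and for every $d$ after an arbitrarily small perturbation of $f$, but not always when $d=2$. In contrast, we construct an integer polynomial $f$ for which it is undecidable, given $g$, whether $gf^m$ has non-negative coefficients for some $m$, or for all large $m$. Thus Handelman's solution of this problem for $f$ with non-negative coefficients has no effective extension to general $f$.
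\end{abstract}

\section{Introduction}

The iterated convolutions of a signed sequence usually have entries of both signs. This paper asks whether a single preliminary smoothing can remove the negative entries from all of them at once.
\begin{center}
For which finitely supported real sequences $S$ is there a sequence $G\ne0$ such that\\ $G,\ G\ast S,\ G\ast S\ast S,\ \ldots$ are all non-negative?
\end{center}
In terms of generating functions, the question reads as follows.
\begin{center}
For which real polynomials $f$ is there one $g\neq 0$ such that\\ $gf^m$ has non-negative coefficients for every $m\ge0$?
\end{center}
We show that, in any number of variables, the triangle inequality is the only obstruction. We also show that the companion problem, in which $g$ is prescribed, is undecidable.

Two lines of work lead to these questions. The first concerns multipliers. Poincar\'e \cite{poincare} proved that a polynomial which is positive on $(0,\infty)$ divides a polynomial with non-negative coefficients. P\'olya \cite{polya} showed that the cofactor can be a power of $1+z$, and proved a version for forms. Handelman \cite{h85,h86} then solved the following problem in any number of variables: given $g$, and given $f$ with non-negative coefficients, decide whether $gf^m$ has non-negative coefficients for some $m$. His criterion asks that finitely many auxiliary polynomials be positive on the positive orthant. Scheiderer and Tan \cite{st} proved a P\'olya theorem in which only a power of $f$ is assumed to have positive coefficients.

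The second line concerns the case $g=1$. It starts from the fact that a polynomial with non-negative coefficients satisfies
\begin{equation}\label{eq:ridge}
|f(z)|\le f(|z|)\qquad\text{for all } z.
\end{equation}
De Angelis \cite{da} used a strict form of \eqref{eq:ridge} to describe the univariate polynomials whose high powers have positive coefficients. Bergweiler and Eremenko \cite{be} applied his theorem to determine the limiting root distributions of polynomials with positive coefficients, and Tan and To \cite{tt1,tt2} extended it to smooth Newton polytopes. For non-negative coefficients, Michelen and Sahasrabudhe proved the following, which settled a conjecture of Bergweiler, Eremenko and Sokal \cite{bes}.

\begin{theorem}[\cite{ms}]\label{thm:ms}
All high powers of a non-constant $f\in\R[z]$ have non-negative coefficients exactly when $f=z^kh(z^\ell)$ for some $h$ with these two properties. First, $|h(z)|<h(|z|)$ for $z\notin[0,\infty)$. Second, $h$ has positive extreme coefficients and, both in $h$ and in its reversal, each exponent with a negative coefficient is a sum of exponents with positive coefficients.
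\end{theorem}

In these results on $gf^m$ and on $f^m$, some power of $f$ has non-negative coefficients. Inequality \eqref{eq:ridge} does not guarantee this. For example, it was noted in \cite{bes} that
\begin{equation}\label{eq:bes}
1+z^3+z^4-\eps z^5+z^6+z^7+z^{10}
\end{equation}
satisfies \eqref{eq:ridge} for small $\eps>0$, although the coefficient of $z^5$ is negative in each of its powers. So it remains to ask what \eqref{eq:ridge} itself says about coefficients. For $z\in(\C^*)^d$ we write $|z|=(|z_1|,\ldots,|z_d|)$, and we borrow a term from the theory of characteristic functions \cite{lo}.

\begin{definition}
A non-zero real Laurent polynomial $f$ in $d$ variables is a \emph{ridge polynomial} if \eqref{eq:ridge} holds on $(\C^*)^d$. A \emph{multiplier} for $f$ is a non-zero real Laurent series $g$, convergent on all of $(\C^*)^d$, such that $gf^m$ has non-negative coefficients for every $m\geq 0$. It is a \emph{polynomial multiplier} if it has finitely many terms.
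\end{definition}

Only large $m$ matter here: if $gf^m$ has non-negative coefficients for all $m\ge m_0$, then $gf^{m_0}$ is a multiplier. Our first theorem is a converse to the triangle inequality. It needs no strictness, no aperiodicity and no condition on the Newton polytope.

\begin{theorem}\label{thm:main}
A non-zero real Laurent polynomial in any number of variables has a multiplier if and only if it is a ridge polynomial.
\end{theorem}

In other words, \eqref{eq:ridge} describes the signed random walks on $\Z^d$ that have a true probability law at all times when started from a suitable law with all exponential moments. We next ask when that law can have finite support. For a finite set $S\subset\Z^d$ put
\[ Q_S(z)=\prod_{\{a,b\}\subseteq S,\ a\neq b}(z^a+z^b). \]

\begin{theorem}\label{thm:poly}
\begin{enumerate}
\item[(a)] Every ridge polynomial in one variable has a polynomial multiplier.
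\item[(b)] Let $f$ be a ridge polynomial in $d$ variables, and let $h$ be a Laurent polynomial with non-negative coefficients whose support $S$ contains that of $f$. Then $Q_S^N(f+h)^m$ has non-negative coefficients whenever $m$ and $N$ are both sufficiently large. In particular $f+h$ has a polynomial multiplier.
\item[(c)] There is a ridge polynomial in two variables with no polynomial multiplier.
\end{enumerate}
\end{theorem}

The ridge polynomials supported in $S$ form, together with $0$, a closed convex cone. By (b), every interior point of this cone has a polynomial multiplier. By (a), a univariate $f$ satisfies \eqref{eq:ridge} exactly when one fixed finite set of extra roots makes all the powers of $f$, up to a constant factor, into polynomials with non-negative coefficients.

One would now like to know which $g$ work for a given $f$. An answer would contain both Handelman's theorem and Theorem~\ref{thm:ms}. Our last theorem shows that this problem contains arbitrary Diophantine inequalities. Here $\N=\{0,1,2,\ldots\}$, and $|\alpha|$ is the sum of the entries of a multi-index $\alpha$.

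\begin{theorem}\label{thm:univ}
For all $\nu,k\ge1$ there is an integer polynomial $f$ in $\nu+k+4$ variables with the following property. From any integer polynomial $R(m,\alpha_1,\ldots,\alpha_\nu)$ of degree at most $k$ one can compute an integer polynomial $g$ such that, for every $m\ge k$,
\[ gf^m\text{ has non-negative coefficients}\iff R(m,\alpha)\ge0\text{ for all }\alpha\in\N^\nu\text{ with }|\alpha|\le m. \]
\end{theorem}

For instance, $R=((\alpha_1+2)(\alpha_2+2)-m)^2-1$ gives $f$ and $g$ in ten variables such that, for $m\ge4$, the coefficients of $gf^m$ are non-negative exactly when $m$ is prime.

\begin{corollary}\label{cor:undec}
There is an integer polynomial $f$ for which each of the following questions about an integer polynomial $g$ is undecidable: whether $gf^m$ has non-negative coefficients for some $m\geq0$; for all sufficiently large $m$; for all $m\ge0$.
\end{corollary}

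We leave two things open. For $d\ge2$ we do not determine which boundary points of the ridge cone have a polynomial multiplier. We also do not know whether the questions in Corollary~\ref{cor:undec} are decidable in one variable.

The proofs of Theorems~\ref{thm:main} and~\ref{thm:poly} use the saddle-point method, as do \cite{da,bes,ms}, and they meet two new difficulties. First, $|f|$ may have other maxima on the torus of integration, and these may contribute more than the saddle point does. In Section~\ref{sec:peaks} we control all of them with a fixed power of the Hessian determinant of $\log f$, and deduce Theorem~\ref{thm:main}. Second, a polynomial multiplier gives almost no decay near the boundary of the Newton polytope. In Section~\ref{sec:boundary} we split the monomials into Gaussian and Poisson parts and let the multiplier absorb the negative Poisson terms. Section~\ref{sec:undec} is independent of these two and proves Theorem~\ref{thm:univ}.

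\section{Dealing with secondary peaks and the proof of Theorem~\ref{thm:main}}\label{sec:peaks}

We write $z=re^{i\theta}=e^{s+i\theta}$ coordinatewise, with $\theta\in[-\pi,\pi]^d$. We write $[z^n]F$ for a coefficient of $F$, and $F\succeq0$ if all coefficients are non-negative. The letters $c,C$ denote positive constants that depend only on the polynomials that have been fixed. For $F=\sum c_az^a$ with real coefficients and $\psi\in\R$ we have
\begin{equation}\label{eq:defect}
F(r)-\Re\big(e^{-i\psi}F(re^{i\theta})\big)=\frac12\sum_a c_ar^a|e^{ia\cdot\theta}-e^{i\psi}|^2 ,
\end{equation}
and the minimum of this over $\psi$ is $F(r)-|F(re^{i\theta})|$. For a ridge polynomial $f=\sum c_az^a$, Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
|c_a|r^a\le f(r).
\end{equation}
Hence $f(r)>0$, and each derivative of $w\mapsto f(e^w)$ is $O(f(r))$ at $w=s+i\theta$, uniformly in $r$.

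Until the end of the proof of Lemma~\ref{lem:hard}, $f$ is a ridge polynomial whose support is not contained in an affine hyperplane. Put $u(w)=\log f(e^w)$, let $u''$ be its Hessian, and define
\[ P=f^{2d}\det u''=\det\big(f\,\partial_j\partial_kf-\partial_jf\,\partial_kf\big)_{j,k},\qquad \partial_j=z_j\,\partial/\partial z_j. \]
This is a real Laurent polynomial. By \eqref{eq:cauchy}, $P$ and the $\partial_jP$ are $O(f(r)^{2d})$. The main estimate of the section is the following.

\begin{lemma}\label{lem:peaks}
For all $r\in\R_{>0}^d$ and $m\ge0$,
\[ \int_{[-\pi,\pi]^d}\left|\frac{P(re^{i\theta})}{f(r)^{2d}}\right|^{4d}\left|\frac{f(re^{i\theta})}{f(r)}\right|^m d\theta\le C(m+1)^{-d/2}. \]
\end{lemma}

An example shows why $P$ is needed. The polynomial $f=(1+z)^4-8z^2$ is a ridge polynomial by \cite[Theorem 3]{dv}, and $|f(e^{i\theta})|=|16\cos^4(\theta/2)-8|$. The peak of $|f|^m$ at $\theta=\pi$ is as high as the one at $\theta=0$, but it has width $m^{-1/4}$ rather than $m^{-1/2}$. Multiplying by a polynomial that is merely small at $-1$ does not compensate for this. The point of the proof is that \eqref{eq:ridge}, used at nearby radii, forces $P$ to vanish at every such flat peak.

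\begin{proof}[Proof of Lemma~\ref{lem:peaks}]
We may assume $m\ge1$. Let $D(s,\theta)=u(s)-\log|f(e^{s+i\theta})|\ge0$. The region $D>1$ contributes $O(e^{-m})$, so we work on the set $E=\{D\le1\}$. By \eqref{eq:cauchy}, $D\le2$ on a neighbourhood of $E$ of fixed radius. On that neighbourhood the derivatives of $u$ and $D$ of orders one to four are uniformly bounded. Taking a step of length $c|\nabla D|$ against the gradient and using $D\ge0$, we get
\begin{equation}\label{eq:glaeser}
|\nabla D|^2\le CD\quad\text{on }E.
\end{equation}

At a point of $E$ write $u''(s+i\theta)=A+iB$, with $A,B$ real symmetric matrices. Then
\[ \nabla_\theta D=\Im \nabla u(s+i\theta),\qquad \nabla_\theta\nabla_\theta D=A,\qquad\nabla_s\nabla_\theta D=B. \]
Let $\tau$ be a unit eigenvector of $A$ whose eigenvalue $\lambda$ has least modulus. If $\kappa$ is a small constant, the second derivative of $D$ in the direction $\xi=(-\kappa B\tau,\tau)$ is at most $\lambda-\kappa|B\tau|^2$. Adding the Taylor expansions of $D$ at the displacements $\pm t\xi$ gives
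\[ 0\le 2D+t^2(\lambda-\kappa|B\tau|^2)+Ct^4\qquad(0\le t\le c). \]
Take $t$ to be a small constant times $|B\tau|$. This yields $|B\tau|^4\le C(D+|\lambda|)$. Since $u''$ is bounded, $|\det u''|\le C|u''\tau|\le C(|\lambda|+|B\tau|)$. Also $|\lambda|^d\le|\det A|$. Therefore
\[ |P(z)/f(r)^{2d}|^{4d}\le|\det u''|^{4d}\le C(D^d+|\det A|)\quad\text{on }E. \]

The term $D^de^{-mD}$ is $O(m^{-d})$. For the other term, fix $s$ and consider the map $\theta\mapsto\nabla_\theta D$, whose Jacobian is $\det A$. After multiplication by $|f|^2$, the equation $\nabla_\theta D=\eta$ is a polynomial system of bounded degree in the $\cos\theta_j$ and $\sin\theta_j$. By B\'ezout's theorem it has at most $C$ solutions with $f\neq0$ and $\det A\ne0$. So \eqref{eq:glaeser} and the area formula give
\[ \int_{\{\theta:\,D\le1\}}|\det A|\,e^{-mD}\,d\theta\le C\int_{\R^d}e^{-cm|\eta|^2}\,d\eta\le Cm^{-d/2}. \qedhere \]
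\end{proof}

For $P$ to be useful it must not vanish at the saddle point. This is a classical property of ridge functions, and we include the short proof.

\begin{lemma}\label{lem:convex}
The matrix $u''(s)$ is positive definite for every $s\in\R^d$. In particular $P(r)>0$.
\end{lemma}

\begin{proof}
Fix a real $v\ne0$ and put $\omega(\tau)=u(s+\tau v)-u(s)-\tau\,v\cdot\nabla u(s)$. For real $\tau$, \eqref{eq:cauchy} gives $u(s+\tau v)\ge\max_a\tau a\cdot v-O(1)$, the maximum being over the support of $f$. As $a\cdot v$ is not constant there, $\omega$ is not identically zero. Let $\gamma\tau^k$ be its leading term, so that $k\ge2$ and $\gamma$ is real. For small complex $\tau$, \eqref{eq:ridge} gives $\Re\omega(\tau)\le\omega(\Re\tau)$. Hence $\gamma\cos k\phi\le\gamma\cos^k\phi$ for all real $\phi$. The choice $\phi=\pi/k$ shows $\gamma>0$, and then $\phi=2\pi/k$ shows $k=2$.
\end{proof}

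We can now write down a multiplier. Let $Y(z)=1+\sum_j(z_j+z_j^{-1})$.

\begin{lemma}\label{lem:hard}
There are positive integers $L,N$ such that, for every $m\ge0$, all the coefficients of $P^{4d}\exp(NY^L)f^m$ are positive.
\end{lemma}

\begin{proof}
Write $y=Y(r)\ge3$. A continuous semialgebraic function on a closed semialgebraic set grows at most polynomially \cite[Proposition 2.6.2]{bcr}. We apply this to $f(r)^{2d}/P(r)$ on the closed set of points $(r,r^{-1})\in\R^{2d}$. Since $u''(s)$ is bounded, we obtain an integer $b\ge1$ such that
\begin{equation}\label{eq:loj}
P(r)\ge y^{-b}f(r)^{2d}\qquad\text{and}\qquad u''(s)\ge y^{-b}I\qquad\text{for all }r.
\end{equation}
Put $L=4b$. The constants below do not depend on $N$, $m$, $n$ or $r$.

By \eqref{eq:defect} and $\max(r_j,r_j^{-1})\ge1$, we have $y-|Y(re^{i\theta})|\ge c|\theta|^2$. Therefore
\begin{equation}\label{eq:Y}
y^L-\Re Y(re^{i\theta})^L\ge cy^{L-1}|\theta|^2.
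\end{equation}
Fix $m\ge0$ and $n\in\Z^d$, and let $\Phi(w)=NY(e^w)^L+mu(w)$. The function $\Phi(s)-n\cdot s$ tends to infinity with $|s|$. We choose $s$ to minimize it, so that $\nabla\Phi(s)=n$. Put $H=\Phi''(s)$ and $T=Ny^L+m$. By \eqref{eq:loj} and \eqref{eq:Y},
\[ cy^{-b}T\,I\le H\le CT\,I. \]
The third derivatives of $\Phi$ at $s+i\theta$ are $O(T)$ for $|\theta|\le c$. By Cauchy's formula, the coefficient of $z^n$ is a positive multiple of
\[ \int_{[-\pi,\pi]^d}\left(\frac{P(re^{i\theta})}{P(r)}\right)^{4d}e^{\Phi(s+i\theta)-\Phi(s)-in\cdot\theta}\,d\theta=I_1+I_2. \]
Here $I_1$ is the part with $|\theta|\le\theta_0:=c_1y^{-b}$, where $c_1$ is a small constant, and $I_2$ is the rest.

For $|\theta|\le\theta_0$ the first factor is $1+O(y^b|\theta|)$, by \eqref{eq:loj}. The exponent is $-\frac12\theta^{\mathsf T}H\theta+O(T|\theta|^3)$, and the error is at most $\frac14\theta^{\mathsf T}H\theta$ in modulus. Substitute $\theta=H^{-1/2}\xi$, so that $|\theta|\le C(y^b/T)^{1/2}|\xi|$. The integrand then differs from $e^{-|\xi|^2/2}$ by at most
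\[ Cy^{3b/2}T^{-1/2}(|\xi|+|\xi|^3)e^{-|\xi|^2/4}\le CN^{-1/2}(|\xi|+|\xi|^3)e^{-|\xi|^2/4}. \]
The range of $\xi$ contains the ball of radius $c(Ty^{-3b})^{1/2}\ge cN^{1/2}$. So for large $N$,
\[ \Re I_1\ge c(\det H)^{-1/2}\ge cT^{-d/2}\ge c(Ny^L)^{-d/2}(m+1)^{-d/2}. \]

For $|\theta|>\theta_0$ the right side of \eqref{eq:Y} is at least $cy^{L-1-2b}\ge cy$. Lemma~\ref{lem:peaks} and \eqref{eq:loj} now give
\[ |I_2|\le Cy^{4db}e^{-cNy}(m+1)^{-d/2}. \]
The factors $(m+1)^{-d/2}$ in the two bounds match. Hence $|I_2|/\Re I_1\le Cy^{4db}(Ny^L)^{d/2}e^{-cNy}$, which is less than $1$ for all $y\ge3$ once $N$ is large.
\end{proof}

It remains to check necessity and to remove the assumption on the support.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $g$ is a multiplier for $f$. Then $g$ and $gf$ are positive on $\R_{>0}^d$, and so is $f$. The triangle inequality gives $|g(z)||f(z)|^m\le g(|z|)f(|z|)^m$. Taking $m$th roots and letting $m\to\infty$ proves \eqref{eq:ridge} wherever $g(z)\ne0$, and hence everywhere by continuity.

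Conversely, let $f$ be a ridge polynomial. Unimodular monomial substitutions and division by monomials affect neither \eqref{eq:ridge} nor the existence of a multiplier. If the support of $f$ lies in an affine hyperplane, these operations remove a variable. So we may assume either that $f$ is a positive constant, when $g=1$ works, or that Lemma~\ref{lem:hard} applies.
\end{proof}

\section{Dealing with the boundary and the proof of Theorem~\ref{thm:poly}}\label{sec:boundary}

The series $\exp(NY^L)$ damps the integrand more and more strongly as $r$ leaves compact sets, and no polynomial does this. We replace that damping by a quantitative form of \eqref{eq:ridge}.

Let $f=\sum_{a\in S}c_az^a$ be a real Laurent polynomial, where $S$ is finite and $|S|\ge2$. Say that $f$ is \emph{$c_0$-steep at $r$} if, whenever $a_0\in S$ maximizes $r^a$, we have $f(r)\ge c_0r^{a_0}$ and
\begin{equation}\label{eq:steep}
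1-\frac{|f(re^{i\theta})|}{f(r)}\ge c_0\sum_{a\in S}r^{a-a_0}|e^{i(a-a_0)\cdot\theta}-1|^2\qquad\text{for all }\theta.
\end{equation}
If $F(r)>0$, write $\mu_F(r)=\nabla_s\log F(e^s)$. Put $Q=Q_S$. Most of the work goes into the following lemma.

\begin{lemma}\label{lem:boundary}
Given $f$, $S$ and $c_0>0$, there is $N_0$ with the following property. Let $m,N\ge N_0$ and $n\in\Z^d$. If there is an $r$ at which $f$ is $c_0$-steep and $|n-\mu_{Q^Nf^m}(r)|\le1$, then $[z^n]Q^Nf^m\ge0$.
\end{lemma}

To see the mechanism, let $f$ be the polynomial \eqref{eq:bes} and look at $[z^5](1+z)^Nf^m$. The negative monomial contributes $-\eps m$. But we can also take $z^4$ from $f^m$ and $z$ from $(1+z)^N$, which contributes $Nm$. The exchange uses the same number of factors of $f$, so it gains a factor of order $N$ however large $m$ is. Michelen and Sahasrabudhe \cite[Section 2]{ms} exchange a negative monomial for several monomials of $f$. We exchange it for one monomial of $f$ and one of the multiplier.

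\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Suppose not. Then there is a sequence of quadruples $(m,N,n,r)$, with $m,N\to\infty$, that satisfy the hypotheses and have $[z^n]Q^Nf^m<0$. Limits are taken along this sequence, and we pass to subsequences freely. Constants may depend on the sequence, but not on its term.

We may assume that the numbers $r^a$, $a\in S$, are ordered in the same way for every term. Removing monomial factors from $f$ and $Q$ translates $n$ and $\mu_{Q^Nf^m}$ by the same vector. So we may assume that $0\in S$, that $r^a\le1$ for all $a\in S$, and that
\[ Q=\prod_{v\in V}(1+z^v). \]
Here $V$ contains one difference $v=\pm(a-b)$ for each pair $\{a,b\}\subseteq S$, with repetitions allowed and with the sign chosen so that $r^v\le1$. Give $a\in S$ the \emph{weight} $mr^a$, and give $v\in V$ the weight $Nr^v$. We may assume that each weight is either bounded or tends to infinity. Let $\Lambda\subseteq\Z^d$ be the group generated by the vectors whose weights tend to infinity. Every vector of $S$ or $V$ outside $\Lambda$ then has bounded weight.

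Put $S_0=S\cap\Lambda$, $V_0=V\cap\Lambda$ and $V_1=V\setminus V_0$. Let $a_*$ be an element of $S\setminus S_0$ with $r^{a_*}$ maximal, and put
\[ S_1=S\cap(a_*+\Lambda),\qquad S_2=S\setminus(S_0\cup S_1). \]
(If $S=S_0$, then $S_1,S_2,V_1$ are empty and everything concerning $a_*$ is to be omitted.) Let $f_0$ and $f_1$ be the parts of $f$ supported on $S_0$ and $S_1$. On the torus $|z|=r$, the polynomial $f-f_0$ and its derivatives $\partial_j(f-f_0)$ are $O(1/m)$. In particular $c\le f_0(r)\le C$. For $b\in S_2$ the vector $v_b=b-a_*$ belongs to $V_1$, and so $r^b=O(r^{a_*}/N)$.

\begin{claim}\label{claim:first}
$f_1(r)\ge cr^{a_*}$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:first}]
Since $a_*\notin\Lambda$, we can fix $\theta$ with $e^{iv\cdot\theta}=1$ for all $v\in\Lambda$ and $\zeta:=e^{ia_*\cdot\theta}\ne1$. By steepness,
\[ cr^{a_*}\le f(r)-\Re f(re^{i\theta})=(1-\Re\zeta)f_1(r)+O(r^{a_*}/N). \qedhere \]
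\end{proof}

We now expand $Q^Nf^m$ according to how often each term outside $\Lambda$ is chosen, treating $f_1$ as a single term. Let $I$ be the disjoint union of $\{*\}$, $S_2$ and $V_1$. For $k\in\N^I$ put
\[ \kappa(k)=k_*+\sum_{b\in S_2}k_b,\qquad\ell(k)=n-k_*a_*-\sum_{b\in S_2}k_bb-\sum_{v\in V_1}k_vv. \]
Only the indices in $\cK=\{k:\ell(k)\in\Lambda\}$ contribute to $z^n$. The hypothesis on $n$ gives $n=\mu+O(1)$, where
\[ \mu=m\mu_{f_0}(r)+N\sum_{v\in V_0}\frac{r^v}{1+r^v}\,v \]
lies in the real span of $\Lambda$. Hence $n$ lies in finitely many cosets of $\Lambda$, and we may assume that it lies in a fixed one. Then $\cK$ is a fixed set, and it is non-empty because the coefficient is non-zero. For each fixed $k$, the vector $\ell(k)-\mu$ is bounded.

Define the positive, bounded quantities
\[ x_*=\frac{mf_1(r)}{f_0(r)},\qquad x_b=\frac{mr^b}{f_0(r)}\quad(b\in S_2),\qquad x_v=Nr^v\quad(v\in V_1), \]
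and the functions
\[ \phi_0(\theta)=\frac{f_0(re^{i\theta})}{f_0(r)},\qquad\phi_1(\theta)=e^{-ia_*\cdot\theta}\frac{f_1(re^{i\theta})}{f_1(r)},\qquad\chi(\theta)=\prod_{v\in V_0}\frac{1+r^ve^{iv\cdot\theta}}{1+r^v}. \]
All their frequencies lie in $\Lambda$. We identify $\Lambda$ with $\Z^p$ and regard them as functions on $[-\pi,\pi]^p$, with normalized Lebesgue measure. The multinomial theorem gives
\begin{equation}\label{eq:expand}
\frac{r^n\,[z^n]Q^Nf^m}{f_0(r)^m\prod_{v\in V_0}(1+r^v)^N}=\sum_{k\in\cK,\ \kappa(k)\le m}\gamma_k\,\frac{x^k}{k!}\Big(\prod_{b\in S_2}c_b^{k_b}\Big)J_k,
\end{equation}
where, writing $(m)_j=m(m-1)\cdots(m-j+1)$,
\[ \gamma_k=\frac{(m)_{\kappa(k)}}{m^{\kappa(k)}}\prod_{v\in V_1}\frac{(N)_{k_v}}{N^{k_v}},\qquad J_k=\int\phi_0^{m-\kappa(k)}\phi_1^{k_*}\chi^Ne^{-i\ell(k)\cdot\theta}\,d\theta. \]
Note that $0\le\gamma_k\le1$, and that $\gamma_k\to1$ for fixed $k$. The next claim is a local limit theorem on $\Lambda$.

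\begin{claim}\label{claim:llt}
Along a subsequence there are numbers $Z>0$ such that $J_k/Z\to1$ for each fixed $k\in\cK$, and $|J_k|\le C^{1+|k|}Z$ for all $k$ in the sum \eqref{eq:expand}.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:llt}]
If $p=0$ then $J_k=1$, so assume $p\geq1$. Let $v$ run over the disjoint union of $S_0$ and $V_0$, and let $\lambda_v$ be its weight. Put
\[ G(\theta)=\sum_v\lambda_v(v\cdot\theta)^2,\qquad\widetilde G(\theta)=\sum_v\lambda_v|e^{iv\cdot\theta}-1|^2. \]
We also write $G$ for the matrix of this quadratic form. The vectors with $\lambda_v\to\infty$ generate $\Lambda$. So the least eigenvalue of $G$ tends to infinity, and $\widetilde G\to\infty$ uniformly on $|\theta|\ge\eps$ for each $\eps>0$.

By \eqref{eq:steep} and $f-f_0=O(1/m)$,
\[ |\phi_0(\theta)|\le\exp\Big(C/m-c\sum_{a\in S_0}r^a|e^{ia\cdot\theta}-1|^2\Big). \]
The factor of $\chi$ indexed by $v$ has modulus at most $\exp(-cr^v|e^{iv\cdot\theta}-1|^2)$. By Claim~\ref{claim:first}, $|\phi_1|\le C$. Thus the integrand of $J_k$ has modulus at most $C^{1+|k|}e^{-c\widetilde G}$.

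By the Cauchy--Binet formula there are linearly independent $v_1,\ldots,v_p$ with $\det G\le C\lambda_{v_1}\cdots\lambda_{v_p}$. The map $\theta\mapsto(v_j\cdot\theta)_j$ preserves Haar measure on the torus. Keeping only these $p$ terms of $\widetilde G$, we find $\int e^{-c\widetilde G/2}\,d\theta\le C(\det G)^{-1/2}$. This gives $|J_k|\le C^{1+|k|}(\det G)^{-1/2}$. It also shows that, for fixed $k$, the region $|\theta|\ge\eps$ contributes $o((\det G)^{-1/2})$.

Fix $\eps$ so small that $\widetilde G\ge cG$ for $|\theta|\le\eps$. There we have
\[ m\log\phi_0(\theta)+N\log\chi(\theta)=i\mu\cdot\theta-\tfrac12\Gamma(\theta)+O(|\theta|G(\theta)), \]
where $\Gamma$ is a real quadratic form with $|\Gamma|\le CG$. Indeed, $\phi_0-1$ is a sum of terms $O(r^a)(e^{ia\cdot\theta}-1)$ with real coefficients, so $|\phi_0-1|^2\le C\sum_{a\in S_0} r^a(a\cdot\theta)^2$ by Cauchy--Schwarz. The expansion of $\log\phi_0$ follows, and the factors of $\chi$ are treated in the same way.

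Substitute $\theta=G^{-1/2}\xi$, and pass to a subsequence along which $\Gamma(G^{-1/2}\xi)$ converges to a real quadratic form $\Gamma_\infty(\xi)$. For fixed $\xi$ and $k$ we have $\theta\to0$. Hence $\phi_0(\theta)\to1$, $\phi_1(\theta)\to1$ and $(\mu-\ell(k))\cdot\theta\to0$. The integrand therefore tends to $e^{-\Gamma_\infty(\xi)/2}$, and it is dominated by $C^{1+|k|}e^{-c|\xi|^2}$. So $(\det G)^{1/2}J_k$ tends to a positive constant that does not depend on $k$. We take $Z$ to be this constant times $(\det G)^{-1/2}$.
\end{proof}

By Dickson's lemma, $\cK$ has finitely many coordinatewise minimal elements. We may assume that the largest value of $x^k$ among them is always attained at the same element $k^\circ$. Put $W=x^{k^\circ}$. Since $x$ is bounded, $x^k\le C^{|k|}W$ for all $k\in\cK$.

Suppose that $k\in\cK$ has $k_b>0$ for some $b\in S_2$. Form $k'$ by decreasing $k_b$ by one and increasing each of $k_*$ and $k_{v_b}$ by one. Then $k'\in\cK$, and Claim~\ref{claim:first} gives
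\[ \frac{x^{k'}}{x^k}=\frac{x_*x_{v_b}}{x_b}=\frac{Nf_1(r)}{r^{a_*}}\ge cN. \]
Hence $x^k/W\to0$. In particular $k^\circ_b=0$ for all $b\in S_2$.

Now divide \eqref{eq:expand} by $WZ$. The $k$th term is bounded in modulus by $C^{1+|k|}/k!$, which is summable. It tends to zero if some $k_b$ is positive, and otherwise it is eventually positive. The term $k^\circ$ tends to $1/k^\circ!$. By Fatou's lemma the sum is eventually positive, a contradiction.
\end{proof}

To apply the lemma we need approximate saddle points, and in one variable we need steepness near the origin.

\begin{observation}\label{obs:saddle}
If $F$ is a ridge polynomial and $[z^n]F\ne0$, then $|n-\mu_F(r)|\le1$ for some $r$.
\end{observation}
\begin{proof}
By \eqref{eq:cauchy}, $\log F(e^s)-n\cdot s$ is bounded below. Add $(1+|s|^2)^{1/2}$ and take a point where the sum is minimal.
\end{proof}

The next lemma refines the estimate near the origin in \cite[Section 3]{ms}. It assumes only \eqref{eq:ridge}, rather than a covering condition.

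\begin{lemma}\label{lem:origin}
Let $f\in\R[z]$ be a non-constant ridge polynomial with $f(0)\ne0$, and let $S$ be its support. There are $c_0,r_0>0$ such that $f$ is $c_0$-steep at every $r\le r_0$.
\end{lemma}

\begin{proof}
We may assume $f(0)=1$. Call $b\in S\setminus\{0\}$ \emph{new} if it is not in the group generated by the smaller elements of $S$, and put $T=\sum_{b\text{ new}}r^b|e^{ib\theta}-1|^2$. Any other non-zero $a\in S$ is an integer combination of smaller new exponents, so $r^a|e^{ia\theta}-1|^2=O(rT)$ for $r\le 1$. It follows that
\[ f(r)^2-|f(re^{i\theta})|^2=\sum_{a<b}c_ac_br^{a+b}|e^{ia\theta}-e^{ib\theta}|^2=\sum_{b\text{ new}}c_br^b|e^{ib\theta}-1|^2+O(rT). \]
For a new $b$, choose $\theta$ with $e^{ib\theta}\ne1$ and with $e^{ia\theta}=1$ for all smaller $a\in S$. Letting $r\to0$ and using \eqref{eq:ridge} shows $c_b>0$. So the displayed quantity is at least $cT$ for small $r$ and all $\theta$, which implies \eqref{eq:steep}.
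\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(a) and (b)]
We start with (b), where we may assume $|S|\ge2$. Let $F=f+h$ and let $a_0\in S$ maximize $r^a$. Then $cr^{a_0}\le F(r)\le Cr^{a_0}$. By \eqref{eq:ridge} and \eqref{eq:defect},
\[ F(r)-|F(re^{i\theta})|\ge h(r)-|h(re^{i\theta})|\ge c\sum_{a\in S}r^a|e^{ia\cdot\theta}-e^{ia_0\cdot\theta}|^2 . \]
In the last step we used $r^a\le r^{a_0}$ and the triangle inequality. So $F$ is steep at every $r$, with one constant. Observation~\ref{obs:saddle}, applied to $Q^NF^m$, and Lemma~\ref{lem:boundary} finish the proof.

For (a), we may assume that $f$ is a polynomial of degree $\ell\ge1$ with $f(0)\neq0$. Let $S$ be its support. By Lemma~\ref{lem:convex}, $\mu_f$ increases strictly from $0$ to $\ell$. With $r_0$ as in Lemma~\ref{lem:origin}, we have $\mu_{Q^Nf^m}(r)\ge m\mu_f(r_0)$ for $r>r_0$. So if $n<m\mu_f(r_0)-1$, the point given by Observation~\ref{obs:saddle} has $r\le r_0$, and Lemma~\ref{lem:boundary} applies. The same argument works for $z^\ell f(1/z)$. We obtain $N$ and a small $\delta>0$ such that, for all large $m$,
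\[ [z^n]Q^Nf^m\ge0\quad\text{whenever }n/m\notin[2\delta,\ell-2\delta]. \]

Put $g=Q^N(1+z)^{M}P^4$. Since $P>0$ on $(0,\infty)$, P\'olya's theorem \cite{polya} gives $(1+z)^MP^4\succeq0$ for all large $M$. For any such $M$, and for large $m$, it follows that $[z^n]gf^m\ge0$ when $n/m\notin[\delta,\ell-\delta]$.

For the remaining $n$, choose $r=e^s$ with $\mu_f(r)=n/m$. These $r$ lie in a compact subset of $(0,\infty)$ that does not depend on $M$. The coefficient is a positive multiple of
\[ \int_{-\pi}^{\pi}\frac{g(re^{i\theta})}{g(r)}\left(\frac{f(re^{i\theta})}{f(r)}\right)^me^{-in\theta}\,d\theta. \]
Choose $\theta_0>0$, independent of $M$, so that $|f(re^{i\theta})|\le f(r)e^{-c\theta^2}$ for $|\theta|\le\theta_0$ and all these $r$. For fixed $M$, the substitution $\theta=\xi/\sqrt m$ shows that the range $|\theta|\le\theta_0$ contributes $(1+o(1))(2\pi/(mu''(s)))^{1/2}$, uniformly in $r$ as $m\to\infty$. For $|\theta|>\theta_0$ we have $|1+re^{i\theta}|\le e^{-c}(1+r)$. By Lemma~\ref{lem:peaks}, this range contributes at most $Ce^{-cM}m^{-1/2}$, with constants independent of $M$. Taking first $M$ and then $m$ large, we get $gf^m\succeq0$ for all large $m$.
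\end{proof}

In two variables a coefficient of $f$ can vanish at a positive point of the boundary. This is what our counterexample exploits.

\begin{proof}[Proof of Theorem~\ref{thm:poly}(c)]
In the variables $x,t$ put
\[ \sigma=x-2+x^{-1},\qquad F=(x^{-5}+x^{-4}+\cdots+x^5)(1+t^3+t^4),\qquad f=KF+\sigma^3t-\sigma^2t^2. \]
We first show that $f$ is a ridge polynomial for large $K$. Write $x=re^{i\theta}$ and $t=\rho e^{i\phi}$, and let $\Delta(\cdot)$ denote the left side of \eqref{eq:defect}, which is linear in the polynomial. We must show $\Delta(f)\ge0$. Put $R=\max(r,r^{-1})^4$ and $\delta_j=|e^{i(j\phi-\psi)}-1|$. In the estimates that follow, $\sigma$ stands for $\sigma(r)\ge0$.

Keep only the terms with $x^4,x^5$ in \eqref{eq:defect} if $r\ge 1$, and those with $x^{-4},x^{-5}$ otherwise. This gives
\[ \Delta(F)\ge cR\sum_{j\in\{0,3,4\}}\rho^j(\theta^2+\delta_j^2). \]
For $q=\sigma^2$ or $q=\sigma^3$ we have $q(re^{i\theta})=q(r)+i\theta rq'(r)+O(R\theta^2)$. Also $(rq'(r))^2\le CRq(r)$, because $(r\sigma')^2=\sigma(\sigma+4)$. By the AM--GM inequality,
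\[ \Big|\Delta(qt^j)-\tfrac12\rho^jq(r)\delta_j^2\Big|\le\rho^j\Big(\tfrac14q(r)\delta_j^2+CR\theta^2\Big). \]
Since $\rho+\rho^2\le2(1+\rho^3)$, we deduce
\[ \Delta(f)\ge(K-C)\Delta(F)+\tfrac14\sigma^3\rho\delta_1^2-\sigma^2\rho^2\delta_2^2. \]
If $\sigma\le32\rho$, we use $\delta_2\le2\delta_3+\delta_4$ to bound the last term by $C(\sigma\rho^3\delta_3^2+\rho^4\delta_4^2)\le C\Delta(F)$. If $\sigma>32\rho$, we use $\delta_2\le2\delta_1+\delta_0$ to bound it by $\frac14\sigma^3\rho\delta_1^2+\sigma^4\delta_0^2$, and $\sigma^4\delta_0^2\le C\Delta(F)$. So $\Delta(f)\ge0$ for large $K$.

Now suppose that $g=\sum_{j\ge0}g_j(x)t^j$ is a polynomial multiplier, normalized so that $g_0\ne0$. Then $g_0(1)>0$. With $A=K(x^{-5}+\cdots+x^5)$,
\[ A^{-m}[t^2]gf^m=g_2+m\frac{g_1\sigma^3}{A}+\binom m2\frac{g_0\sigma^6}{A^2}-m\frac{g_0\sigma^2}{A}. \]
This must be non-negative for all $x>0$. Let $x\downarrow1$ and take $m=\lfloor\sigma(x)^{-3}\rfloor$. The first three terms stay bounded and the last tends to $-\infty$, a contradiction.
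\end{proof}

\section{Dealing with a prescribed $g$ and the proof of Theorem~\ref{thm:univ}}\label{sec:undec}

Hilbert's tenth problem is a standard source of undecidability for the coefficients of rational series \cite{ss}. The difficulty here is the rigid form $gf^m$, in which \emph{every} coefficient except those carrying the Diophantine problem has to be non-negative. We first carry out the encoding in an expression $mhA^{m-1}+qA^m$, and then realize that expression as the only part of $gf^m$ that can be negative.

We use variables $x_0,\ldots,x_\nu,y_0,\ldots,y_k$, and write $X=\sum x_i$ and $A=X+\sum y_j$. Put
\[ h=A^k\sum_{j=0}^ky_j^2+X^k\sum_{j=0}^{k-1}(y_j-y_k)^2, \]
which is homogeneous of degree $k+2$ and does not depend on $R$.

\begin{lemma}\label{lem:encode}
From $R$ as in Theorem~\ref{thm:univ} one can compute an integer $L\ge1$ and a homogeneous integer polynomial $q$ of degree $k+1$ such that, for every $m\ge k$,
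\[ LmhA^{m-1}+qA^m\succeq0\iff R(m,\alpha)\ge0\text{ for all }\alpha\in\N^\nu\text{ with }|\alpha|\le m. \]
\end{lemma}

\begin{proof}
For a polynomial $F$ in $x,y$, let $\widehat F(\alpha,\beta)$ be obtained by replacing each $x_i^e$ by the falling factorial $(\alpha_i)_e$, and each $y_j^e$ by $(\beta_j)_e$. If $F$ is homogeneous and $|\alpha|+|\beta|=m+\deg F$, the multinomial theorem gives
\begin{equation}\label{eq:hat}
[x^\alpha y^\beta]FA^m=\frac{m!}{\alpha!\,\beta!}\widehat F(\alpha,\beta).
\end{equation}
Expanding in falling factorials, write
\[ R(\alpha_0+\cdots+\alpha_\nu,\alpha_1,\ldots,\alpha_\nu)=\sum_{j=0}^k\widehat{p}_j(\alpha), \]
where $p_j\in\Z[x]$ is homogeneous of degree $j$. Define two homogeneous polynomials of degree $k+1$ by
\[ p=\sum_{j=0}^kp_j(x)\,y_jy_{j+1}\cdots y_k,\qquad h_1=X^k\sum_{j=0}^{k-1}(y_j+y_k). \]
Let $\|p\|$ be the sum of the moduli of the coefficients of $p$. Set $L=(3k)^k(1+\|p\|)$ and $q=Lh_1+p$.

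Fix $m\ge k$ and let $|\alpha|+|\beta|=M:=m+k+1\le3m$. By \eqref{eq:hat}, the coefficient of $x^\alpha y^\beta$ in $LmhA^{m-1}+qA^m$ is a positive multiple of $L\Pi+\widehat p(\alpha,\beta)$, where
\[ \Pi=\widehat h+\widehat h_1=(M-2)_k\sum_{j=0}^k\beta_j(\beta_j-1)+(|\alpha|)_k\sum_{j=0}^{k-1}(\beta_j-\beta_k)^2. \]
Here we used Vandermonde's identity for falling factorials. Every monomial of $p$ contains $y_k$ exactly once, so $|\widehat p|\le\|p\|\beta_k(3m)^k$. There are four cases.

If $b=\max_j\beta_j\ge2$, then $\Pi\ge bm^k$ and so $L\Pi\ge|\widehat p|$. If $\beta\in\{0,1\}^{k+1}$ is not constant, then $|\alpha|>m\ge k$. Hence $\Pi\ge(|\alpha|)_k\ge(m/k)^k$, and again $L\Pi\ge|\widehat p|$. If $\beta=0$, then $\Pi=\widehat p=0$. Finally, if $\beta=(1,\ldots,1)$, then $\Pi=0$, $|\alpha|=m$ and $\widehat p=R(m,\alpha_1,\ldots,\alpha_\nu)$. Only the last case can give a negative coefficient, and $\alpha_0$ acts there as a slack variable.
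\end{proof}

We hide the signs of $h$ and $q$ in the gap of $U=w^{-2}+w^{-1}+w+w^2$, where $w$ is a new variable. Write $|F|$ for the polynomial obtained by replacing each coefficient of $F$ by its modulus.

\begin{observation}\label{obs:hide}
Let $B_i=W_iU+F_i$, where $W_i,F_i$ are polynomials in $x,y$ with $W_i\succeq4|F_i|$. Then every product of two or more of the $B_i$, with repetitions allowed, has non-negative coefficients.
\end{observation}
\begin{proof}
It is enough to treat products of $j=2$ or $j=3$ factors. Such a product is coefficientwise at least $\big(2U^j-(U+\frac14)^j\big)\prod W_i$. Direct expansion shows $U^2\succeq U+1$, and hence $U^3\succeq U^2+U$. These two inequalities give $2U^j\succeq(U+\frac14)^j$ for $j=2,3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Take $L$ and $q$ from Lemma~\ref{lem:encode}. Choose an integer $K$, depending only on $h$, with $KA^{k+2}\succeq4|h|$. Choose an integer $K'$ with $K'A^{k+1}\succeq4|q|$. With one more variable $t$, put
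\[ B=KA^{k+2}U+h,\qquad B'=K'A^{k+1}U+q,\qquad f=A+tB,\qquad g=L+tB'. \]
Then $f$ depends only on $\nu$ and $k$. We have $[t^0]gf^m=LA^m$ and, for $j\ge1$,
\[ [t^j]gf^m=L\binom mjB^jA^{m-j}+\binom m{j-1}B'B^{j-1}A^{m-j+1}. \]
For $j\ge2$ this has non-negative coefficients, by Observation~\ref{obs:hide}. For $j=1$, the terms containing a non-zero power of $w$ are non-negative, and the rest is $LmhA^{m-1}+qA^m$. So Lemma~\ref{lem:encode} gives the required equivalence. Replacing $t$ by $tw^2$ makes $f$ and $g$ into ordinary polynomials.
\end{proof}

Observation~\ref{obs:hide} also shows that $B^2$ is a multiplier for $A+tB$. So the polynomial in Corollary~\ref{cor:undec} is a ridge polynomial that has polynomial multipliers, although they cannot be recognized.

\begin{proof}[Proof of Corollary~\ref{cor:undec}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat}, there is an integer polynomial $E(e,\alpha_1,\ldots,\alpha_\nu)$ for which it is undecidable, given $e\in\N$, whether $E(e,\alpha)=0$ has a solution $\alpha\in\N^\nu$. Iterating Cantor's pairing function gives a bijection $J:\N^\nu\to\N$ which is a polynomial with rational coefficients and satisfies $J(\alpha)\ge|\alpha|$. Put $k=2\deg E+2\deg J$, and take $f$ from Theorem~\ref{thm:univ}.

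First let $g$ correspond to $R=E(e,\alpha)^2-1$. If there is no solution, then $gf^m\succeq0$ for all $m\ge k$. If there is one, then $gf^m$ has a negative coefficient for all large $m$. Thus the second and third questions, asked of $gf^k$, are undecidable.

Next let $g$ correspond to $R=E(e,\alpha)^2\big((J(\alpha)+k-m)^2-1\big)$, multiplied by a positive integer to clear denominators. For $m\ge k$, we have $gf^m\succeq0$ exactly when $J^{-1}(m-k)$ is a solution. Thus the first question, asked of $gf^k$, is undecidable too.
\end{proof}

\end{document}
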